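\documentclass[a4paper,12pt]{amsart}
\usepackage[includeheadfoot,margin=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\twr}{\mathbf{twr}}
\newcommand{\wwz}{\mathbf{wwz}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{mainA}{Theorem A}
\newtheorem*{mainB}{Theorem B}
\newtheorem*{mainC}{Theorem C}
\newtheorem*{mainD}{Theorem D}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}

\title{Sharp lower bounds for arithmetic regularity partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

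\begin{document}

\begin{abstract}
Gladkova showed that the strong arithmetic regularity lemma in $\F_p^n$, with energy gap $\delta$, can require a codimension of wowzer type with height $\Omega(\delta^{-1/2}/p)$. Under the same hypotheses we raise the height to $\lfloor 1/(4\delta)\rfloor$. This is asymptotically optimal, including the constant $1/4$. We also obtain bounds that match up to absolute constants for regularity functions with any rate of decay. In particular, the tower height in Green's arithmetic regularity lemma is $\Theta(\epsilon^{-3})$, which closes the gap left by the $\Omega(\epsilon^{-1})$ bound of Hosseini, Lovett, Moshkovitz and Shapira. Finally, we show that both layers of a quadratic regularity partition can require a tower of height $\Omega(\delta^{-2})$, answering a question of Gladkova.
\end{abstract}

\maketitle

\section{Introduction}

Szemer\'edi's regularity lemma \cite{Sz} is proved by refining a vertex partition until a bounded quantity, its energy, stops increasing. Each refinement may exponentiate the number of parts. Gowers \cite{Gow} showed that the resulting tower-type bound is necessary, and Fox and Lov\'asz \cite{FL} found the order of the tower height in one version of the lemma. The strong regularity lemma of Alon, Fischer, Krivelevich and Szegedy \cite{AFKS} iterates the whole argument and has a wowzer-type bound. This too is necessary, by work of Conlon and Fox \cite{CF} and of Kalyanasundaram and Shapira \cite{KS}.

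We study the corresponding heights in $\F_p^n$, where $p$ is prime. As in \cite{Gla}, put $\twr(0)=1$, $\twr(i+1)=2^{\twr(i)}$, and $\wwz(1)=2$, $\wwz(i+1)=\twr(\wwz(i))$. We also use the tower of $p$'s given by
\[
T(0)=0,\qquad T(h+1)=p^{T(h)},
\]
extended to real $h\ge0$ by $T(h)=T(\lfloor h\rfloor)$. For integers $h\ge 0$ we have $T(h)\ge h$ and $T(h+1)\ge\twr(h)$. Throughout, $e_p(z)=\exp(2\pi \mathrm{i} z/p)$ and $\widehat f(\xi)=\E_x f(x)e_p(\xi\cdot x)$.

\begin{definition}[Regularity and energy]
Let $f:\F_p^n\to[0,1]$ and $H\leqslant\F_p^n$. The function $f$ is \emph{$\epsilon$-uniform} on a coset $x+H$ if $|\E_{y\in x+H}f(y)e_p(\xi\cdot y)|\le\epsilon$ for all $\xi\notin H^\perp$. The subspace $H$ is \emph{$\epsilon$-regular} if this fails for at most an $\epsilon$-proportion of its cosets. The \emph{energy} of $H$ is
\[
\En(H)=\E_x\big(\E_{y\in x+H}f(y)\big)^2=\sum_{\xi\in H^\perp}|\widehat f(\xi)|^2 .
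\]
\end{definition}

Let $C_{arl}(p,\epsilon)$ be the least integer such that every $f:\F_p^n\to[0,1]$, for every $n$, has an $\epsilon$-regular subspace of at most that codimension. Green's arithmetic regularity lemma \cite{Gre} bounds it by a tower of height $O(\epsilon^{-3})$. Green also gave a lower bound of height $\Omega(\log(1/\epsilon))$, which Hosseini, Lovett, Moshkovitz and Shapira \cite{HLMS} improved to $\Omega(\epsilon^{-1})$. The strong arithmetic regularity lemma \cite{BFL,FTZ}, a basic tool for induced arithmetic removal, asks for two subspaces.

\begin{definition}[Strong regularity]
Let $\delta>0$ and let $\epsilon:\{0,1,2,\dots\}\to(0,1)$ be non-increasing. Subspaces $W_2\leqslant W_1$ form a \emph{strongly regular pair} for $f$ if
\begin{enumerate}
\item $W_2$ is $\epsilon(\codim W_1)$-regular for $f$;
\item $\En(W_2)-\En(W_1)\le\delta$.
\end{enumerate}
For $i=1,2$, let $C^{(i)}=C^{(i)}_{sarl}(p,\delta,\epsilon)$ be the least integer such that every $f:\F_p^n\to[0,1]$, for every $n$, has a strongly regular pair with $\codim W_i\le C^{(i)}$.
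\end{definition}

Gladkova \cite[Theorem A]{Gla} proved that
\[
C^{(1)}>\wwz\big(\lfloor \delta^{-1/2}/(10p)\rfloor\big)\quad\text{if }\ \delta\le\frac1{20p}\ \text{ and }\ \epsilon(d)\le\frac{\sqrt\delta}{80p^2(d+1)} .
\]
Wowzer-type bounds for a related statement on popular differences are discussed in the concluding remarks of Fox and Pham \cite{FP}. Our main result gives the correct height. Its first part covers Gladkova's range for every $p$.

\begin{mainA}[The wowzer height]
Fix a prime $p$ and $0<\delta\le1/40$.
\begin{enumerate}
\item If $\epsilon(d)\le\sqrt\delta/(320(d+1))$ for all $d$, then $C^{(1)}>\wwz(\lfloor 1/(4\delta)\rfloor)$.
\item Suppose that $\epsilon(d)=\epsilon_0/(d+1)$ with $\epsilon_0\le\sqrt\delta/320$, and let $\ell$ be least with $\wwz(\ell)\ge p/\epsilon_0$. If $\delta$ is below an absolute constant, then
\[
\wwz\big(\lceil 1/(4\delta)\rceil+\ell-O(1)\big)\le C^{(1)}\le\wwz\big(\lceil 1/(4\delta)\rceil+\ell\big),
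\]
where the implied constant is absolute.
\end{enumerate}
\end{mainA}

One would like to know $C^{(1)}$ and $C^{(2)}$ with no decay assumption on $\epsilon$. For constant $\epsilon$ this includes the problem of finding the tower height in Green's lemma, and here the upper bound turns out to be the truth.

\begin{mainB}[The tower height in Green's lemma]
There is an absolute constant $c>0$ such that, for all primes $p$ and all $0<\epsilon<1$,
\[
T(c\,\epsilon^{-3})\le C_{arl}(p,\epsilon)\le T(\epsilon^{-3}/4).
\]
\end{mainB}

Theorems A(ii) and B are consequences of the following two-sided estimate.

\begin{mainC}[Arbitrary regularity functions]
Fix a prime $p$, $\delta>0$ and a non-increasing $\epsilon$, and let $K=2^{96}$. Given positive reals $a_0,a_1,\dots$, define
\[
h_0=0,\qquad h_{k+1}=h_k+a_k\,\epsilon(T(h_k))^{-3}.
\]
\begin{enumerate}
\item If every $a_k=2\delta$ and $t=\lceil1/(4\delta)\rceil-1$, then $C^{(1)}\le T(h_t)$ and $C^{(2)}\le T(h_{t+1})$.
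\item If $t\ge0$ is an integer with
\begin{equation}\label{eq:budget}
t\delta+K\big(a_0+\dots+a_t+\epsilon(0)^2+\epsilon(0)\delta\big)\le 1/4,
\end{equation}
then $C^{(1)}\ge T(h_t)$ and $C^{(2)}\ge T(h_{t+1})$.
\end{enumerate}
\end{mainC}

For example, if $\delta\le1/8$ and $\epsilon(0)\le 1/(32K)$, then (ii) applies with $t=\lfloor1/(8\delta)\rfloor$ and $a_k=\delta/(8K)$. The two bounds then come from the same recursion, with parameters differing by absolute constant factors. If $\epsilon(0)$ and the $a_k$ are small in terms of $\delta$, then (ii) applies with exactly the same number $t$ of iterations as (i). We have not optimised $K$, and we do not determine the best constant in Theorem B.

Gladkova also considered quadratic regularity partitions, which have a linear and a quadratic layer. With $\delta$ now denoting the permitted $L_2$ error, \cite[Theorem B]{Gla} gives a tower of height $\Omega(\delta^{-1/3}/p)$ for the linear layer, against an upper bound of height $O(\delta^{-2})$ for the whole partition. A tower-type lower bound for the quadratic layer is posed there as an open problem. The best bound recorded in \cite{Gla} is an exponential one, due to Terry and Wolf \cite{TW}.

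\begin{mainD}[Both layers, informal]
For odd $p$, there are functions for which the linear and the quadratic layer of every quadratic regularity partition of bounded complexity each need at least $T(2^{-11}\delta^{-2})$ polynomials.
\end{mainD}

Our main construction, in Section \ref{sec:construction}, has several ingredients from earlier work. The blocks of coordinates and the robustly spanning frequencies come from \cite{Gre,HLMS}. Letting the values of $f$ perform a random walk stopped at $0$ and $1$ is an idea of Fox and Lov\'asz \cite{FL}. Perturbing only a small part of the space at each level has precedents in \cite{CF,FP}, and alternating many cheap levels with an energy jump follows \cite{CF,Gla}.

The new difficulty is that later levels may cancel the Fourier coefficient created at an earlier one. The averaging argument of \cite{HLMS} shows only that a coefficient of size $w$ survives on an $\Omega(w)$-proportion of the relevant cosets. We arrange the levels into rounds in which every point moves once, and in Section \ref{sec:regular} we use this to prove a fourth moment estimate giving a \emph{constant} proportion. The lower bounds in Theorems A--C are deduced in Section \ref{sec:proofs}. Section \ref{sec:quadratic} proves Theorem D by a separate argument, and Appendix \ref{app:upper} contains the upper bounds.

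\section{A random-walk construction}\label{sec:construction}

We first describe the distribution of the values of $f$. For $p=2$ let $\psi(z)=(-1)^z$. For odd $p$ let $\psi(0)=0$ and $\psi(\pm z)=\pm1$ for $1\le z\le(p-1)/2$. Then $\psi$ is symmetrically distributed on $\F_p$, and
\begin{equation}\label{eq:psi}
\kappa:=\E_z\psi(z)^2\in[2/3,1],\qquad |\E_z\psi(z)e_p(z)|\ge1/2 .
\end{equation}
Indeed, the last quantity is $1$ for $p=2$ and $p^{-1}\cot(\pi/2p)$ for odd $p$.

A \emph{schedule} is a finite sequence $1/16\ge w_1\ge w_2\ge\cdots$ of integer powers of $2$. We call $w_r$ the \emph{weight of round $r$}. Let $Z_1,Z_2,\dots$ be independent and uniform in $\F_p$, put $Y_0=1/2$, and set
\[
Y_r=\begin{cases}Y_{r-1}+w_r\psi(Z_r)&\text{if }0<Y_{r-1}<1,\\ Y_{r-1}&\text{otherwise.}\end{cases}
\]
As $Y_{r-1}$ is a multiple of $w_r$, the walk stays in $[0,1]$. Write
\[
\rho_r=\E\, Y_r(1-Y_r),\qquad \nu_r=\Prob(0<Y_r<1),\qquad \mu_r=\Prob(1/4\le Y_r\le3/4).
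\]
The \emph{cost} of round $r$ is $c_r=\rho_{r-1}-\rho_r=\kappa w_r^2\nu_{r-1}$. We have $\rho_0=1/4$ and, since $\nu_r\ge4\rho_r$,
\begin{equation}\label{eq:cost}
2\rho_{r-1}w_r^2\le c_r\le w_r^2 .
\end{equation}
The next lemma says that the surviving part of the walk does not collect near the endpoints.

\begin{lemma}\label{lem:walk}
For every $r$ we have $\mu_r\ge\max\big(3\rho_r/2,\ 2^{-1-r/4},\ \nu_r/20\big)$.
\end{lemma}
\begin{proof}
For every integer $m$,
\[
\E\big(\sin(m\pi Y_r)\mid Y_{r-1}\big)=\big(1-\kappa+\kappa\cos(m\pi w_r)\big)\sin(m\pi Y_{r-1}),
\]
both sides being zero if $Y_{r-1}\in\{0,1\}$. For $m=3$ the multiplier is positive and $\sin(3\pi Y_0)=-1$, so $\E\sin(3\pi Y_r)\le0$. Put $S=\sin(\pi Y_r)$ and $s_r=\E S$. The triple angle formula gives $\E S^3\ge 3s_r/4$. We also have $S^3\le S/2+1/2$ always, and $S^3\le S/2$ when $Y_r\notin[1/4,3/4]$. Hence $\mu_r\ge s_r/2$.

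Since $\sin(\pi y)\ge3y(1-y)$ on $[0,1]$, we have $s_r\ge3\rho_r$, which gives the first bound. For $m=1$ the multiplier is at least $\exp(-6\kappa w_r^2)\ge2^{-1/4}$, which gives the second.

For the third, let $\tau_r=\kappa\sum_{l\le r}w_l^2$. If $\tau_r<1/4$, then $s_r\ge e^{-3/2}\ge\nu_r/10$. Otherwise choose $l<r$ with $1/4\le\tau_r-\tau_l\le1/3$. As $\nu$ is non-increasing,
\[
\nu_r/4\le\rho_l-\rho_r\le s_l/3\le e^2s_r/3,
\]
and again $s_r\ge\nu_r/10$.
\end{proof}

The frequencies are supplied by a variant of \cite[Claim 2.1]{HLMS}.

\begin{lemma}\label{lem:code}
Let $D\ge20$, let $A\subseteq\F_p^D$ have size at least $p^{D/2}$, and put $d=\lfloor|A|/10\rfloor$. There are pairwise linearly independent vectors $\xi(u)\in\F_p^d$, indexed by $u\in\F_p^D$, such that every non-zero $v\in\F_p^d$ satisfies $\xi(u)\cdot v\ne0$ for at least a quarter of all $u\in A$.
\end{lemma}
\begin{proof}
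Choose the vectors independently and uniformly. Since $d\ge2D+3$, some pair is dependent with probability at most $p^{2D+1-d}\le1/4$. For $v\neq0$, let $N_v$ count the $u\in A$ with $\xi(u)\cdot v=0$. Then $\E p^{N_v}=(2-1/p)^{|A|}\le p^{5|A|/8}$, so $\Prob(N_v\ge3|A|/4)\le p^{-|A|/8}$. The sum of these probabilities over $v$ is at most $p^{-|A|/40}<1/2$.
\end{proof}

We now realise the walk on $\F_p^n$. The coordinates are split into blocks $x=(x_1,\dots,x_s)$, one for each \emph{level}, with $x_j\in\F_p^{d_j}$. Put $D_j=d_1+\dots+d_j$, $n=D_s$ and
\[
H_j=\{x:x_1=\dots=x_j=0\}.
\]
We identify the \emph{prefixes} $x_{<j}=(x_1,\dots,x_{j-1})\in\F_p^{D_{j-1}}$ with the cosets of $H_{j-1}$.

Each round consists of one or more consecutive levels. At level $j$ we choose a set $U_j$ of \emph{active} prefixes, a subset $A_j\subseteq U_j$, the dimension $d_j$, and non-zero vectors $\xi_j(u)\in\F_p^{d_j}$. Starting from $f_0=1/2$, we put $f_j=f_{j-1}+g_j$ where, if level $j$ belongs to round $r$,
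\[
g_j(x)=\begin{cases}w_r\,\psi\big(\xi_j(x_{<j})\cdot x_j\big)&\text{if }x_{<j}\in U_j\text{ and }0<f_{j-1}(x)<1,\\0&\text{otherwise.}\end{cases}
\]
Thus $f_j$ depends only on $x_1,\dots,x_j$, and $g_j$ has mean zero given $x_{<j}$. The final function is $f=f_s$.

Our choices will make \emph{every point active at exactly one level of each round}. At that level $j$, the value $\xi_j(x_{<j})\cdot x_j$ is uniform given $x_{<j}$. Consequently, if $j$ is the last level of round $r$, then $f_j$ has the distribution of $Y_r$. Writing $V_r=H_j$ for this $j$, we obtain
\begin{equation}\label{eq:energy}
\En(V_r)=\E Y_r^2=1/2-\rho_r .
\end{equation}

Call a prefix at level $j$ \emph{central} if $f_{j-1}$ takes a value in $[1/4,3/4]$ on it. Each of the first $20$ rounds is a single level with $d_j=1$ and $\xi_j\equiv1$, at which all prefixes are active and $A_j$ is the set of central ones. For rounds $r>20$ there are two versions of the construction.

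\smallskip
\noindent\textbf{The undivided version.} Each round is again a single level, all prefixes are active, and $A_j$ is the set of central ones.

\smallskip
\noindent\textbf{The divided version.} Here we require that the schedule satisfies
\begin{equation}\label{eq:admissible}
\rho_{r-1}\ge w_r\quad\text{for all }r .
\end{equation}
At a level $j$ of round $r$, call a prefix \emph{waiting} if its points have not yet been active in this round. Let $m_j$ be the density of the waiting central prefixes, and put $\alpha_j=\max(w_r,p^{-D_{j-1}/2})$.
\begin{itemize}
\item If $m_j\ge3\alpha_j$, let $U_j=A_j$ be any set of $\lceil\alpha_jp^{D_{j-1}}\rceil$ waiting central prefixes, and continue the round.
\item Otherwise let $U_j$ consist of all waiting prefixes, let $A_j$ consist of the central ones among them, and end the round.
\end{itemize}

In both versions, $d_j$ and $\xi_j$ are given for $j>20$ by Lemma \ref{lem:code} applied to $A_j$. We must check that $A_j$ is large enough. At the first level $j$ of a round $r>20$ we have $D_{j-1}\ge r-1\ge20$, so Lemma \ref{lem:walk} gives
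\begin{equation}\label{eq:start}
\mu_{r-1}\ge2^{-1-(r-1)/4}\ge16p^{-D_{j-1}/2}.
\end{equation}
This settles the undivided version. In the divided version, \eqref{eq:admissible}, \eqref{eq:start} and $\mu_{r-1}\ge\rho_{r-1}$ give $m_j\ge\alpha_j$ at the start of the round. If the round continues past level $j$, then $m_{j+1}\ge m_j-2\alpha_j\ge\alpha_j\ge\alpha_{j+1}$. Hence $A_j$ always has density between $\alpha_j$ and $3\alpha_j$. In particular, Lemma \ref{lem:code} applies and every round ends.

\begin{prop}\label{prop:codim}
For $r\ge20$ we have $\codim V_r\ge T(r-20)$. In the divided version,
\[
\codim V_r\ge T\Big(\sum_{l=21}^r\frac{c_l}{100w_l^3}\Big).
\]
\end{prop}
\begin{proof}
We have $D_{20}=20$, and $D_j\ge20+\lfloor p^{D_{j-1}/2}/10\rfloor$ for $j>20$. By induction, $D_{20+i}\ge2T(i)+20$. This gives the first assertion.

Suppose that a divided round $l>20$ has $L$ levels. Its sets $A_j$ partition the points that were central at the start of the round. Since $D_j$ increases by at least $2$ at each level, \eqref{eq:start} gives
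\[
\mu_{l-1}\le3\sum_j\alpha_j\le3Lw_l+3\sum_jp^{-D_{j-1}/2}\le3Lw_l+\tfrac38\mu_{l-1}.
\]
By Lemma \ref{lem:walk}, $L\ge\mu_{l-1}/(5w_l)\ge\nu_{l-1}/(100w_l)\ge c_l/(100w_l^3)$.
\end{proof}

The following estimate plays the part of \cite[Proposition 3.3]{Gla}.

\begin{prop}\label{prop:energy}
If $r\ge20$ and $\codim W\le\codim V_r$, then $\En(W)\le\En(V_r)+w_r^2$.
\end{prop}
\begin{proof}
Write $V_r=H_i$. Take $\gamma\notin H_i^\perp$ and let $j>i$ be its last non-zero block. Then $\widehat f(\gamma)=\widehat{g_j}(\gamma)$, because $f_{j-1}$ does not depend on $x_j$ and each later $g_l$ has mean zero given $x_{<l}$. On averaging over $x_j$, a prefix $u$ contributes to $\widehat{g_j}(\gamma)$ only if $\gamma_j$ is a multiple of $\xi_j(u)$. There is at most one such $u$, so $|\widehat f(\gamma)|\le w_rp^{-D_i}$. Now sum the squares over the at most $p^{D_i}$ elements of $W^\perp\setminus H_i^\perp$.
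\end{proof}

\section{The regular subspaces of the construction}\label{sec:regular}

The aim of this section is to show that a regular subspace lies deep in the chain $(V_r)$.

\begin{prop}\label{prop:regular}
Let $W$ be $\eta$-regular for $f$. Suppose that $\eta\le3\rho_{r-1}w_r/16$ in the undivided version, or that $\eta\le2^{-28}w_r$ in the divided version. Then $W\leqslant V_r$.
\end{prop}

Suppose not, and choose $i$ with $W\leqslant H_{i-1}$ and $W\not\leqslant H_i$. Both thresholds are non-increasing in $r$, so we may assume that level $i$ belongs to round $r$. Write $w=w_r$. Call $u\in A_i$ \emph{good} if $\chi(x)=e_p(\xi_i(u)\cdot x_i)$ is non-trivial on $W$. By construction, at least a quarter of the prefixes in $A_i$ are good.

Fix a good $u$. In the rest of this section, $x$ is uniform in the coset of $H_{i-1}$ with prefix $u$. Note that $x+v$ has the same distribution for each $v\in W$. The random variable
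\[
M=\E_{v\in W}f(x+v)\chi(x+v)
\]
is a non-trivial Fourier coefficient of $f$ on $x+W$. As $f_{i-1}$ is constant on this coset,
\[
M=\sum_{j\ge i}\Delta_j,\qquad \Delta_j=\E_{v\in W}\,g_j(x+v)\chi(x+v).
\]
The first term is the constant $\Delta_i=w\,\E_z\psi(z)e_p(z)$, so $w/2\le|\Delta_i|\le w$ by \eqref{eq:psi}. For $j>i$, the term $\Delta_j$ depends only on $x_1,\dots,x_j$, has mean zero given $x_{<j}$, and satisfies $|\Delta_j|\le w$. The partial sums $M_j=\Delta_i+\dots+\Delta_j$ therefore form a martingale.

\begin{lemma}[Fourth moment estimate]\label{lem:moment}
We have $\E|M|^4\le2^{25}(\E|M|^2)^2$.
\end{lemma}
\begin{proof}
For $j>i$ put
\[
\sigma_j^2=\E(|\Delta_j|^2\mid x_{<j}),\qquad b_j(x)=\E(g_j^2\mid x_{<j}),\qquad q_j=|W\cap H_j|/|W|,
\]
and let $\Sigma=\sum_{j>i}\sigma_j^2$ and $B=\sum_{j>i}q_jb_j$. We first compare $\Sigma$ with $B$, and then show that the $L_2$ norm of $B$ is controlled by its mean.

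\begin{claim}\label{cl:compare}
For every $x$ we have $|\Sigma(x)-\E_{v\in W}B(x+v)|\le20w^2$.
\end{claim}
\begin{proof}[Proof of Claim]
Expanding the square gives
\[
\sigma_j^2=\E_{v,v'\in W}\,\chi(v-v')\,\E\big(g_j(x+v)g_j(x+v')\mid x_{<j}\big).
\]
The pairs with $v-v'\in H_j$ contribute exactly $q_j\E_vb_j(x+v)$. If $j\le20$, the other pairs contribute at most $w^2$ in absolute value, and there are at most $19$ such levels $j>i$.

Suppose that $j>20$. If $v-v'\notin H_{j-1}$, then $x+v$ and $x+v'$ have different prefixes. Their frequencies are linearly independent, so $g_j(x+v)$ and $g_j(x+v')$ are conditionally independent with mean zero. The remaining pairs have $v-v'\in H_{j-1}\setminus H_j$ and contribute at most $(q_{j-1}-q_j)w^2$ in absolute value. These bounds sum to at most $w^2$.
\end{proof}

\begin{claim}\label{cl:holder}
For $m>i$, the sum $B_m=\sum_{i<j\le m}b_j$ satisfies $\|B_m\|_2\le8\E B_m+w^2$.
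\end{claim}
\begin{proof}[Proof of Claim]
Let level $m$ belong to round $r'$, and put $\tau=\kappa\sum_{r<l\le r'}w_l^2$. The point $x$ is active at no further level of round $r$, and at exactly one level of each later round. Hence $B_m\le\tau$ always, and $B_m\ge\tau-w^2$ whenever $0<f_m(x)<1$.

Since $u$ is central, $f_i(x)\in[1/8,7/8]$. Also $\E(f_m-f_i)^2=\E B_m$, so Chebyshev's inequality gives $\Prob(f_m\in\{0,1\})\le64\E B_m$. If $\E B_m\le1/128$, it follows that $\E B_m\ge(\tau-w^2)/2$. Then $B_m\le2\E B_m+w^2$ pointwise, and we are done.

Suppose instead that $\E B_m>1/128$. For $i<j\le m$ we have
\[
\E(b_j+\dots+b_m\mid x_{<j})=\operatorname{Var}(f_m\mid x_{<j})\le1/4 .
\]
As $b_j$ is determined by $x_{<j}$,
\[
\E B_m^2\le2\sum_{i<j\le m}\E\,b_j(b_j+\dots+b_m)\le\tfrac12\E B_m\le64(\E B_m)^2. \qedhere
\]
\end{proof}

Setting $q_{s+1}=0$, we have $B=\sum_{m>i}(q_m-q_{m+1})B_m$. The coefficients are non-negative and sum to at most $1$, so $\|B\|_2\le8\E B+w^2$ by Claim \ref{cl:holder}. Claim \ref{cl:compare} and the triangle inequality now give
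\[
\|\Sigma\|_2\le\|B\|_2+20w^2\le8\E B+21w^2\le8\E\Sigma+181w^2 .
\]
Put $S=\E|M|^2=|\Delta_i|^2+\E\Sigma\ge w^2/4+\E\Sigma$. Then $\|\Sigma\|_2\le724S$.

The last step is a standard martingale estimate, a case of the Burkholder--Rosenthal inequality. For complex $a,b$,
\[
|a+b|^4\le|a|^4+4|a|^2\operatorname{Re}(\bar ab)+8|a|^2|b|^2+3|b|^4 .
\]
Apply this with $a=M_{j-1}$ and $b=\Delta_j$, take expectations, and sum over $j>i$. The terms linear in $b$ vanish. Using $|M_{j-1}|^2\le\E(|M|^2\mid x_{<j})$, we obtain
\[
\E|M|^4\le w^4+8\E\big(|M|^2\Sigma\big)+3w^2\E\Sigma .
\]
Since $8|M|^2\Sigma\le|M|^4/2+32\Sigma^2$, this yields
\[
\E|M|^4\le2w^4+64\E\Sigma^2+6w^2\E\Sigma\le(32+64\cdot724^2+24)S^2\le2^{25}S^2. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:regular}]
In both versions $\eta\le w/4$, so $f$ is not $\eta$-uniform on $x+W$ when $|M|>w/4$.

In the undivided version we argue as in \cite{HLMS}. We have $\E|M|\ge|\Delta_i|\ge w/2$. Also $|M|\le1/2$, because replacing $f$ by $f-1/2$ does not change $M$. Hence $\Prob(|M|>w/4)>w/2$. The set $A_i$ has density $\mu_{r-1}\ge3\rho_{r-1}/2$, and at least a quarter of it is good. So the proportion of non-uniform cosets of $W$ exceeds $3\rho_{r-1}w/16\ge\eta$, a contradiction.

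In the divided version, $\E|M|^2\ge w^2/4$, so Lemma \ref{lem:moment} and the Paley--Zygmund inequality give
\[
\Prob(|M|>w/4)\ge\Prob\big(|M|^2>\tfrac14\E|M|^2\big)\ge\tfrac9{16}\,2^{-25}>2^{-26}.
\]
The set $A_i$ has density at least $w$; for $i\le20$ this follows from \eqref{eq:admissible} and Lemma \ref{lem:walk}. So the proportion of non-uniform cosets exceeds $2^{-28}w\ge\eta$, again a contradiction.
\end{proof}

\section{Proofs of the lower bounds in Theorems A, B and C}\label{sec:proofs}

It remains to choose the schedules. They are built in stages, with constant weight during each stage. A stage begins with an \emph{ascent}, whose purpose is to make the codimension large. If the ascent ends with round $r\ge20$, a \emph{jump} consists of further rounds of weight $w_r$, stopping at the first $r'$ with $\rho_r-\rho_{r'}>\delta+w_r^2$. A jump costs at most $\delta+2w_r^2$. By \eqref{eq:energy} and Proposition \ref{prop:energy},
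\begin{equation}\label{eq:gap}
\codim W_1\le\codim V_r\ \text{ and }\ W_2\leqslant V_{r'}\quad\Longrightarrow\quad\En(W_2)-\En(W_1)>\delta .
\end{equation}
The bounds on total cost below hold for every initial segment of the schedule, and they keep $\rho$ away from zero. By \eqref{eq:cost}, every ascent and jump therefore ends after finitely many rounds.

\begin{proof}[Proof of Theorem A(i)]
Use the undivided version. Put $m=\lfloor1/(4\delta)\rfloor$ and $N_k=\wwz(k+2)$, so that $N_1=2^{16}$. There are $m-2$ stages, each an ascent followed by a jump. The weight $z_k$ of stage $k$ is the power of $2$ with
\[
\sqrt\delta/10\le z_1<\sqrt\delta/5,\qquad \sqrt\delta\,N_{k-1}^{-3/4}\le z_k<2\sqrt\delta\,N_{k-1}^{-3/4}\quad(k\ge2).
\]
The first ascent has $25$ rounds, and for $k\ge2$ the $k$th has $N_{k-1}+1$ rounds. By Proposition \ref{prop:codim}, $\codim V_r\ge N_k$ at the end of the $k$th ascent.

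The first $k$ stages cost at most
\[
k\delta+27z_1^2+\sum_{l=2}^{k}(N_{l-1}+3)z_l^2\le k\delta+\tfrac{27}{25}\delta+5\delta\sum_{l\ge1}N_l^{-1/2}\le(k+\tfrac32)\delta .
\]
Hence $\rho\ge1/4-5\delta/2>1/6$ throughout the first stage. Since $\delta\le1/(4m)\le1/(4(k+2))$, we have $\rho\ge1/(8(k+2))$ throughout stage $k$.

Suppose that $(W_1,W_2)$ is strongly regular and $C=\codim W_1\le\wwz(m)=N_{m-2}$. Let $k\ge 1$ be least with $C\le N_k$. If $k=1$, then
\[
\epsilon(C)\le\frac{\sqrt\delta}{320}\le\frac3{16}\cdot\frac16\cdot z_1 .
\]
If $k\ge2$, then $N_{k-1}^{1/4}\ge k+2$, and so
\[
\epsilon(C)\le\frac{\sqrt\delta}{320N_{k-1}}\le\frac{z_k}{320(k+2)}\le\frac3{16}\cdot\frac1{8(k+2)}\cdot z_k .
\]
In either case Proposition \ref{prop:regular} gives $W_2\leqslant V_{r'}$, where $r'$ is the last round of stage $k$. This contradicts \eqref{eq:gap}.
\end{proof}

\begin{proof}[Proof of Theorem C(ii)]
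Use the divided version. For $0\le k\le t$ write $\epsilon_k=\epsilon(T(h_k))$, and consider the power of $2$ in $[2^{28}\epsilon_k,2^{29}\epsilon_k)$. Let $z_1>z_2>\cdots$ be the distinct values that occur, and let $I_g$ be the interval of indices $k$ giving $z_g$. By \eqref{eq:budget}, $\epsilon_0\le2^{-49}$, so $z_1\le2^{-20}$.

Begin with $20$ rounds of weight $z_1$. Stage $g$ has weight $z_g$, and its ascent stops as soon as it has cost at least $2^{94}\sum_{k\in I_g}a_k$. The ascent is followed by a jump unless $I_g=\{t\}$.

We first verify \eqref{eq:admissible}. Put $\sigma=1/4-t\delta$. There are at most $\min(g,t)$ jumps in the first $g$ stages. As $\sum_lz_l^2\le4z_1^2/3$, the total cost up to the end of stage $g$ is at most
\[
\min(g,t)\delta+2^{94}\sum_{k\le t}a_k+20z_1^2+3\sum_lz_l^2\le\min(g,t)\delta+\sigma/4,
\]
by \eqref{eq:budget}. If $g\delta\le1/16$, then $\rho\ge1/8\ge z_g$ up to this point. Otherwise $\rho\ge3\sigma/4$, while
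\[
z_g\le z_1/g\le16\delta z_1\le2^{33}\epsilon_0\delta\le\sigma/4 .
\]
Thus \eqref{eq:admissible} holds.

The ascent of stage $g$ contributes at least
\[
\frac{2^{94}}{100z_g^3}\sum_{k\in I_g}a_k\ge\sum_{k\in I_g}a_k\epsilon_k^{-3}=\sum_{k\in I_g}(h_{k+1}-h_k)
\]
to the sum in Proposition \ref{prop:codim}. At the end of this ascent we therefore have $\codim V_r\ge T(h_{k+1})$ for all $k\in I_g$.

Let $(W_1,W_2)$ be strongly regular and put $C=\codim W_1$. If $C<T(h_t)$, choose $k<t$ with $T(h_k)\le C<T(h_{k+1})$, and let $k\in I_g$. Stage $g$ has a jump, and $\epsilon(C)\le\epsilon_k\le2^{-28}z_g$. By Proposition \ref{prop:regular}, $W_2\leqslant V_{r'}$ for the last round $r'$ of this stage, contradicting \eqref{eq:gap}. Hence $C\ge T(h_t)$.

It follows that $W_2$ is $\epsilon_t$-regular. Applying Proposition \ref{prop:regular} to the final round gives $W_2=\{0\}$, so $\codim W_2=n\ge T(h_{t+1})$.
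\end{proof}

\begin{proof}[Proof of the lower bound in Theorem B]
Take $\delta=1/4$ and the constant function $\epsilon$. Any $\epsilon$-regular $W$ gives a strongly regular pair $(\F_p^n,W)$, since $f$ has variance at most $1/4$. Hence $C_{arl}\ge C^{(2)}$. If $\epsilon\le1/(8K)$, then \eqref{eq:budget} holds with $t=0$ and $a_0=1/(8K)$, and so $C_{arl}\ge T(\epsilon^{-3}/(8K))$. Taking $c=(8K)^{-3}$ also covers larger $\epsilon$, for which $T(c\epsilon^{-3})=0$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem A(ii)]
Take $a_k=2^{-k}\delta$ and $t=\lfloor1/(4\delta)\rfloor-4K$, which is positive for small $\delta$. Then \eqref{eq:budget} holds. Write $N_k=T(h_k)$. We have $h_1=\delta\epsilon_0^{-3}\ge320^2/\epsilon_0$, so
\[
N_1\ge p\,T(h_1-1)\ge p/\epsilon_0>\wwz(\ell-1).
\]
Suppose that $N_k\ge\wwz(\ell+k-2)$. Since $\ell\ge3$, we have $N_k\ge2^k$, and hence
\[
h_{k+1}\ge2^{-k}\delta\epsilon_0^{-3}(N_k+1)^3\ge N_k+1 .
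\]
Thus $N_{k+1}\ge\twr(N_k)$. By induction, $C^{(1)}\ge N_t\ge\wwz(\ell+t-2)$.
\end{proof}

\section{Size of both layers in quadratic regularity partitions}\label{sec:quadratic}

Let $p$ be odd. A \emph{quadratic factor} $\B$ of complexity $D$ is the partition of $\F_p^n$ into the joint level sets of polynomials $P_1,\dots,P_D$ of degree $1$ or $2$. Those of degree $1$ define its \emph{linear layer}, a partition into cosets of a subspace. Those of degree $2$ define its \emph{quadratic layer}. The rank of a polynomial is the rank of its quadratic part, and $\rank(\B)$ is the least rank of a non-trivial linear combination of the $P_i$ of degree $2$. We use the following definition from \cite{Gla}, which expresses the conclusion of the quadratic regularity lemma \cite{Mon}.

\begin{definition}[Quadratic regularity partition]
A quadratic factor $\B$ of complexity $D$ is a \emph{$(\delta,\omega,R)$-quadratic regularity partition} for $f$ if $\rank(\B)\ge R(D)$ and
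\[
f=\E(f|\B)+f_{err}+f_{psr},
\]
where $f_{err}$ takes values in $[-1,1]$, $\|f_{err}\|_2<\delta$ and $\|f_{psr}\|_{U^3}<1/\omega(D)$.
\end{definition}

We need two standard facts \cite{Mon,GT}. For every polynomial $P$ of degree at most $2$ and every function $g$,
\begin{equation}\label{eq:standard}
|\E\, e_p(P)|\le p^{-\rank(P)/2},\qquad|\langle g,e_p(P)\rangle|\le\|g\|_{U^3}.
\end{equation}

The $n$ coordinate functions always define a quadratic regularity partition with no quadratic layer. A lower bound for that layer must therefore concern partitions whose complexity is bounded independently of $n$. The bound $N$ in the next theorem is arbitrary.

\begin{mainD}[Both layers]
Let $p$ be odd and $\delta>0$, and suppose that $\omega(d)\ge2^8p^{d/2}$ and $R(d)\ge2d+12$. For every $N$ there are $n$ and $f:\F_p^n\to[0,1]$ such that every $(\delta,\omega,R)$-quadratic regularity partition $\B$ for $f$ has the following properties.
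\begin{enumerate}
\item Its linear layer has codimension at least $T(2^{-11}\delta^{-2})$.
\item If its complexity is at most $N$, then its quadratic layer has at least $T(2^{-11}\delta^{-2})$ polynomials.
\end{enumerate}
\end{mainD}

When $\omega(d)=2^{O(d)}$ and $R(d)=O(d)$, the order of the height matches the upper bound in \cite[Appendix B]{Gla}.

\begin{proof}
Put $s=\lfloor2^{-11}\delta^{-2}\rfloor$, $N_j=T(j)+2j$ and $\beta_j=\max(16\delta,2^{-j-1})$. Then $N_0=0$ and $4\sum_{j=1}^s\beta_j^2\le1/2+1/3<1$. For $j\ge1$ we have $N_j\le3T(j)$ and $p^{N_{j-1}}\ge4^{j-1}T(j)$, so
\begin{equation}\label{eq:visible}
2^{-7}p^{-N_{j-1}/2}\le\frac{\beta_j}{16\sqrt{N_j}} .
\end{equation}

Let $m=(N+1)(2N+12)$. For $1\le j\le s$, let $\mathcal F_j$ consist of $2N_j$ coordinate functions and $2N_j$ polynomials of the form $y_0+y_1^2+\dots+y_m^2$. Choose all members of $\mathcal F=\bigcup_j\mathcal F_j$ to involve disjoint sets of variables. They are then independent and uniformly distributed, and the functions $e_p(P)$, $P\in\mathcal F$, are orthonormal. Put $a_P=\beta_j/\sqrt{N_j}$ for $P\in\mathcal F_j$, and define $f$ by a Riesz product of the classical Salem--Zygmund type:
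\[
f=\frac12+\frac14\operatorname{Im}\prod_{P\in\mathcal F}\big(1+\mathrm{i}\,a_P\cos(2\pi P/p)\big).
\]
Since $\sum a_P^2\le1$, the product has modulus at most $e^{1/2}$, so $f$ takes values in $[0,1]$. By independence, $\langle f,e_p(P)\rangle=a_P/8$ for each $P\in\mathcal F$.

Let $\B$ be a quadratic regularity partition for $f$, of complexity $D$. Let $k_1$ be the codimension of its linear layer and $k_2$ the number of its quadratic polynomials. Say that $P\in\mathcal F$ is \emph{captured} if $|\langle\E(f|\B),e_p(P)\rangle|>2^{-8}p^{-D/2}$.

\begin{claim}
At most $k_1$ linear members of $\mathcal F$ are captured. If $D\le N$, then at most $k_2$ quadratic members are captured.
\end{claim}
\begin{proof}[Proof of Claim]
Write $\E(f|\B)=\Gamma(P_1,\dots,P_D)$ with $\Gamma:\F_p^D\to[0,1]$. By Cauchy--Schwarz and Parseval, $\sum_\lambda|\widehat\Gamma(\lambda)|\le p^{D/2}$. As $p^{-6}<2^{-8}$, for each captured $P$ there is $\lambda\in\F_p^D$ such that
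\[
\Big|\E\, e_p\Big(\sum_i\lambda_iP_i-P\Big)\Big|>p^{-D-6}.
\]
By \eqref{eq:standard}, $\sum_i\lambda_iP_i-P$ has rank less than $2D+12$.

If $P$ is linear, the bound $\rank(\B)\ge2D+12$ forces $\lambda_i=0$ for every quadratic $P_i$. Then $\sum_i\lambda_iP_i-P$ must be constant, so $P$ lies in the span of the linear forms of $\B$. This span contains at most $k_1$ coordinate functions.

Suppose that $D\le N$ and that $k_2+1$ quadratic members are captured. The restrictions of their vectors $\lambda$ to the $k_2$ quadratic coordinates are linearly dependent. So some non-trivial combination of these members has rank less than $(k_2+1)(2D+12)\le m$. This is impossible, as they have rank $m$ and involve disjoint variables.
\end{proof}

Let $k=k_1$ for part (i) and $k=k_2$ for part (ii). Suppose that $k<N_s$, and choose $j$ with $N_{j-1}\le k<N_j$. By the claim, at least $N_j$ members $P$ of $\mathcal F_j$ are not captured. Since $D\ge N_{j-1}$, \eqref{eq:standard} and \eqref{eq:visible} show that each of them satisfies
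\[
|\langle f_{err},e_p(P)\rangle|\ge a_P/8-2^{-8}p^{-D/2}-1/\omega(D)\ge a_P/16 .
\]
Bessel's inequality gives $\|f_{err}\|_2^2\ge\beta_j^2/256\ge\delta^2$, a contradiction. Hence $k\ge N_s\ge T(s)$.
\end{proof}

\appendix
\section{Upper bounds}\label{app:upper}

The upper bounds follow from Green's energy increment argument \cite{Gre}. We give the details so that the bounds involve the same function $T$ as the lower bounds. Note that $\En(H)-\En(\F_p^n)\le\operatorname{Var}(f)\le1/4$ for every $H$.

\begin{lemma}\label{lem:increment}
If $\codim H\le T(h)$ and $H$ is not $\eta$-regular, then there is $H'\leqslant H$ with $\codim H'\le T(h+1)$ and $\En(H')>\En(H)+\eta^3$.
\end{lemma}
\begin{proof}
Let $d=\codim H$. Non-trivial Fourier coefficients are at most $1/2$ in modulus, so $\eta<1/2$. Choose $\lfloor\eta p^d\rfloor+1\le\lceil p^d/2\rceil$ non-uniform cosets and a witnessing frequency for each. Let $H'$ be the subspace of $H$ annihilated by these frequencies. By Parseval, the energy on each chosen coset increases by more than $\eta^2$. Finally, $\codim H'\le d+\lceil p^d/2\rceil\le p^d\le T(h+1)$.
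\end{proof}

Starting from $\F_p^n$, the lemma can be applied at most $\eta^{-3}/4$ times. This proves the upper bound in Theorem B.

\begin{proof}[Proof of Theorem C(i)]
Suppose that $k\le t$ and that $W$ satisfies $\codim W\le T(h_k)$ and $\En(W)\ge\En(\F_p^n)+k\delta$. Initially we take $k=0$ and $W=\F_p^n$. Put $\eta=\epsilon(T(h_k))\le\epsilon(\codim W)$. Apply Lemma \ref{lem:increment} repeatedly, until the current subspace $W'$ is $\eta$-regular or the gain $g=\En(W')-\En(W)$ exceeds $\delta$. Then $\codim W'\le T(h_k+g\eta^{-3})$.

If $g\le\delta$, then $(W,W')$ is strongly regular and $\codim W'\le T(h_{k+1})$, so we are done. Otherwise put $r=\lceil g/\delta\rceil-1\ge1$, so that $r\delta<g\le2r\delta$. Since $\epsilon$ is non-increasing, $h_{k+r}\ge h_k+2r\delta\eta^{-3}$, and hence $\codim W'\le T(h_{k+r})$. Moreover $(k+r)\delta<\En(W')-\En(\F_p^n)\le1/4$, so $k+r\le t$. We may thus repeat the argument with $W'$ and $k+r$. As the index increases and never exceeds $t$, the first case eventually occurs.
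\end{proof}

\begin{proof}[Proof of the upper bound in Theorem A(ii)]
Take $a_k$ and $t$ as in Theorem C(i). Put $P=\lceil p/\epsilon_0\rceil$ and $X(h)=P(T(h)+1)$. Then $X(0)^4\le\twr(P)$ and $X(h+1)\le2^{X(h)}$. By induction, $X(h)^4\le\twr(\lfloor h\rfloor+P)$.

Let $y_k=\lfloor h_k\rfloor+P$. The recursion for $h_k$ gives
\[
y_{k+1}\le2X(h_k)+X(h_k)^3\le X(h_k)^4\le\twr(y_k).
\]
Since $y_0=P\le\wwz(\ell)$, we conclude that $C^{(1)}\le T(h_t)\le\twr(y_t)\le\wwz(\ell+t+1)$.
\end{proof}

\end{document}
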